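# Distance distribution in configuration model networks throughout the supercritical phase

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive an expression for the distribution of shortest path lengths in the configuration model, with an error bound that is uniform over degree sequences. The error is at most $C\eta\ln(1/\eta)$, where $C$ is an absolute constant and $\eta=\langle k^3\rangle^{2/3}/[N^{1/3}(\langle k^2\rangle-2\langle k\rangle)]$. No limiting degree distribution or bound on the moments is assumed. The result covers networks with finite variance, truncated scale-free networks, and networks whose giant component contains a vanishing fraction of the nodes, down to the edge of the critical window. Near the percolation threshold we obtain explicit limit laws, which depend on the degree exponent when it lies between 3 and 4. Away from the threshold we also obtain the moments of the distance.

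## I. Introduction

Signals and infections that spread on a network tend to arrive first along shortest paths. The distribution of shortest path lengths (DSPL) is therefore a basic structural property. The configuration model [1,2] is the natural setting in which to ask how it is determined by the degrees.

Nitzan, Katzav, Kühn and Biham [3] derived recursion equations for the DSPL of this model, using a cavity approximation. They observed deviations from simulations in sparse networks, and left open the scaling of the mean distance in scale-free networks. Other approximate treatments appear in Refs. [4,5], and regular networks were analyzed further in Ref. [6].

Rigorous results have been obtained for one class of degree distributions at a time. Van der Hofstad, Hooghiemstra and Van Mieghem [7] treated independent degrees from a fixed supercritical distribution with finite variance. They showed that the tail of the DSPL is asymptotically an average of $\exp(-\text{const}\cdot\nu^\ell WW'/N)$ over two branching-process limits $W$ and $W'$, where $\nu$ is the mean excess degree. This structure also underlies the non-rigorous calculation of Dorogovtsev, Mendes and Samukhin [4]. Limit laws for power laws with exponent $2<\gamma<3$ were found by different arguments, without a cutoff [8] and with one [9]. Error bounds for a formula of this type were obtained by Barbour and Reinert for random intersection graphs [10].

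Less is known near the percolation threshold. Below it the DSPL is geometric [11]. Above the critical window [12], the size of the giant component was determined by van der Hofstad, Janson and Luczak [13]. Distances in this regime have been studied for Erdős–Rényi networks [14,15]. We are not aware of a result for the DSPL with general degrees.

In this paper we prove that a single expression, of the type found in Refs. [4,7], gives the DSPL for every degree sequence for which one explicit parameter $\eta$ is small. The bound holds at finite $N$ and for each pair of nodes. Its error is relative to the probability that the two nodes are connected, so it remains useful when that probability vanishes. Near the threshold, $\eta\to0$ is exactly the condition that defines the barely supercritical regime in Ref. [13].

In Sec. II we define the model. In Sec. III we state and prove the main result. In Sec. IV we deduce the DSPL for random pairs, its moments and its form near the threshold. Sec. V applies these results to specific networks, and Sec. VI summarizes them.

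## II. The configuration model

Consider $N$ nodes with given degrees $k_i\ge1$, such that $L=\sum_ik_i$ is even. The $L$ half-edges are paired uniformly at random. As in Refs. [7–9], loops and multiple edges are allowed. Simple networks are treated in Sec. III E. The generating functions are

$$G_0(x)=\frac1N\sum_ix^{k_i},\qquad G_1(x)=\frac1L\sum_ik_ix^{k_i-1}.\tag{1}$$

We write $\nu=G_1'(1)=1+\epsilon$, assume that $\epsilon>0$, and define

$$M=\sum_ik_i(k_i-2)=\epsilon L,\qquad K=\Big(\sum_ik_i^3\Big)^{1/3},\qquad \eta=\frac{K^2}{M}.\tag{2}$$

Let $Z_j$ be the branching process with $Z_0=1$ and offspring generating function $G_1$. Its extinction probability $q$ is the smallest fixed point of $G_1$ in $[0,1]$. Since the offspring number is bounded, the limit $W=\lim_j Z_j/\nu^j$ satisfies $EW=1$, $\operatorname{Var}W=\operatorname{Var}Z_1/(\nu\epsilon)$ and $P(W=0)=q$ [16]. Its Laplace transform $\phi(s)=Ee^{-sW}$ obeys

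$$\phi(\nu s)=G_1(\phi(s)),\qquad \phi(s)=\lim_{j\to\infty}G_1^{\circ j}(1-s\nu^{-j}).\tag{3}$$

For each node $u$, let $W_u$ be a sum of $k_u$ independent copies of $W$, independently for different nodes. Let $g_u=P(W_u>0)=1-q^{k_u}$.

We now collect some inequalities, assuming $\eta\le1/2$. Put $\sigma^2=K^3/L=\eta\epsilon K$. The Cauchy–Schwarz inequality gives $(\nu+1)^2\le\sigma^2$. Therefore

$$k_i\le K,\qquad \nu\le\eta K,\qquad K/L\le\eta^2,\qquad \operatorname{Var}W\le\eta K/\nu.\tag{4}$$

The second moment bound $P(X>0)\ge(EX)^2/EX^2$, applied to $W_u$ and $W$, yields

$$g_u\ge\frac{k_u}{2K},\qquad 1-q\ge\frac1{2\eta K},\qquad q^K\le\frac12.\tag{5}$$

The effect of removing a node of degree $k$ will be measured by $\omega(k)=k\sup_{q\le x\le1}|x^{k-1}-G_1(x)|\le k$. We claim that

$$\sum_i\frac{k_i}{L}\,\omega(k_i)\le7\epsilon.\tag{6}$$

On $[q,1]$ we have $0\le x-G_1(x)\le\min(\epsilon,1)$. Replacing $G_1(x)$ by $x$ thus changes the sum by at most $(\nu+1)\min(\epsilon,1)\le3\epsilon$. The function $G_1'$ is convex and has average 1 on $[q,1]$, so

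$$\sum_{k_i\ge3}\frac{k_i}{L}(k_i-1)(1-q^{k_i-2})=\nu-G_1'(q)\le2\epsilon .$$

After the replacement, nodes of degree at least three therefore contribute at most $3\epsilon$, and nodes of degree two contribute nothing. Since $G_1(q)=q$, nodes of degree one contribute $G_1(0)(1-q)=\sum_{k_i\ge3}(k_i/L)(q-q^{k_i-1})\le\epsilon$. This proves Eq. (6).

## III. Derivation of the distance distribution

Let $d_{uv}$ be the distance between $u$ and $v$, which is infinite if they lie in different components.

**Theorem.** *There are absolute constants $\eta_0>0$ and $C$ such that, for every degree sequence with $\epsilon>0$ and $\eta\le\eta_0$, all nodes $u\ne v$ and all integers $\ell\ge0$,*

$$\left|P(d_{uv}\le\ell)-E\left[1-\exp\left(-\frac{\nu^\ell W_uW_v}{M}\right)\right]\right|\le C\,g_ug_v\,\eta\ln\frac1\eta .\tag{7}$$

Close to the critical window, the relevant neighborhoods are too large to be coupled exactly to trees. Instead, we follow quantities whose expectations are nearly conserved, and add up their changes step by step, in the spirit of Lindeberg's method. The exploration is that of Ref. [1], and the division into early growth and meeting follows Refs. [7,14]. In Secs. III A–D, $a\lesssim b$ means that $a\le Cb$ with an absolute constant $C$.

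### A. The exploration

Initially only $u$ and $v$ are discovered. They have level 0 and form two *sides*. An unpaired half-edge $h$ of a discovered node is called *active*. It inherits the side of its node and its level, denoted by $|h|$.

A *step* on a given side takes an active half-edge of lowest level on that side. It is paired with one of the $n$ other unpaired half-edges, chosen uniformly. If the partner belongs to an undiscovered node, that node joins the side at the next level. If the partner is active on the other side, the step is a *collision*. The active half-edges of a side always occupy at most two consecutive levels.

Let $y$ and $y'$ be the numbers of active half-edges on the side being explored and on the other side. With sums over the discovered nodes, define

$$D=\sum k_i,\qquad R=\sum k_i^2,\qquad S=R+\epsilon D,\qquad Q=S+K\sum\omega(k_i).$$

A step increases $y$ by at most $K$ and $Q$ by at most $3K^2$. Given the past,

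$$nE\,\Delta y=M-R+2D-2(y-1)-y'\ge M-R,$$

because $D\ge y+y'$. If $S\le M/4$, then $L-n\le D\le L/4$. Using Eq. (6), we then have

$$E\,\Delta y\ge\epsilon/2,\qquad E(\Delta y)^2\lesssim\sigma^2,\qquad E\,\Delta S\lesssim\sigma^2,\qquad E\,\Delta Q\lesssim\epsilon K.\tag{8}$$

### B. Early growth

Let $\beta\le1/16$ be a constant, to be fixed below, and let $\eta\le\beta/9$. A *stage* explores the side of a root $w\in\{u,v\}$, starting from its $k_w$ half-edges. It stops as soon as $y=0$, or $y\ge K$, or a collision occurs, or $Q$ has grown by $\beta M$. The stage is *extinct* if it ends with $y=0$ without a collision, *complete* if it ends with $y\ge K$, and *failed* otherwise.

We assume that initially $Q=Q_0\le2\beta M$ and $y'\le2K$, so that Eq. (8) applies throughout. All expectations in this subsection are conditional on the initial state.

Let $T$ be the number of steps, and let $\tau=\epsilon ET/K$. Since $y_T\le2K$, optional stopping gives

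$$\tau\le4P(y_T>0).\tag{9}$$

For the same reason, the expected number of remaining steps from any intermediate state is at most $4K/\epsilon$. Eq. (8) and Markov's inequality give

$$E(Q_T-Q_0)\lesssim\tau K^2,\qquad P(\text{collision})\lesssim\frac{\tau y'K}{M},\qquad P(\text{failed})\lesssim\frac{\tau\eta}{\beta}.\tag{10}$$

Now take any sequence $x_j\in[q,1]$ with $x_j=G_1(x_{j+1})$. Let $\Pi=\prod_hx_{|h|}$, where the product runs over the active half-edges of the side being explored. Consider a step from level $j$ and write $x=x_{j+1}$. Discovering node $i$ replaces one factor $G_1(x)$ by $x^{k_i-1}$.

The sum of $k_i[x^{k_i-1}-G_1(x)]$ over all nodes vanishes. Hence its sum over the undiscovered nodes is at most $Q/K$ in absolute value. There are also at most $3K$ active partners, each of which changes $\Pi$ by at most 1. Thus

$$|E\,\Delta\Pi|\le\frac{Q/K+3K}{n}.$$

An increment of $Q$ persists for the remaining steps, whose expected number is at most $4K/\epsilon$. By Eq. (8), this gives $E\sum_{t<T}Q_t\lesssim(Q_0+K^2)ET$. Summing over the steps, we obtain

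$$|E\Pi_T-x_0^{k_w}|\lesssim\tau\,(\eta+Q_0/M).\tag{11}$$

It remains to bound $\tau$. We apply Eq. (11) to the constant sequence $x_j=q$. By Eq. (5), $P(y_T\ge K)\le2E(1-q^{y_T})$. Together with Eqs. (9) and (10), this gives

$$\tau\le8g_w+C'(\beta+\eta/\beta)\,\tau,$$

where $C'$ is absolute. We fix $\beta$, and then $\eta_0$, so that $C'(\beta+\eta_0/\beta)\le1/2$. Then $\tau\le16g_w$, and we conclude that

$$P(\text{not extinct})\lesssim g_w,\qquad P(\text{failed})\lesssim\eta g_w,\qquad E(Q_T-Q_0)\lesssim K^2g_w,\tag{12}$$

$$|E\Pi_T-x_0^{k_w}|\lesssim g_w(\eta+Q_0/M).\tag{13}$$

### C. The meeting of the two sides

Suppose that a stage from $u$ and then a stage from $v$ have both been complete. Their active sets $A$ and $B$ have sizes between $K$ and $2K$. In this subsection we condition on this state, and denote its value of $S$ by $S_0$. Define

$$X=\sum_{h\in A}\nu^{-|h|},\qquad X'=\sum_{h'\in B}\nu^{-|h'|}.$$

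Let $b$ be the lowest level in $B$, and let $J=\ell-1-b$. Call a collision of $h$ with $h'$ *short* if $|h|+|h'|+1\le\ell$. We resume the exploration on the side of $u$ only. It continues until a short collision occurs, or until that side has no active half-edge of level at most $J$.

A short collision occurs if and only if $d_{uv}\le\ell$. It clearly yields a walk of length at most $\ell$. For the converse, note that levels on the side of $v$ are distances from $v$. Levels on the side of $u$ are distances from $u$ in the network from which the side of $v$ is deleted. A path of length at most $\ell$ first enters the side of $v$ through some $h'\in B$. The partner $h$ of $h'$ then satisfies $|h|\le\ell-1-|h'|\le J$, so it is reached by the exploration and gives a short collision.

For integer $m$ let $c(m)=\max(\nu^m-1,0)/\epsilon$. Using the initial set $B$, define

$$\mu_j=\frac1L\sum_{h'\in B}c(\ell-j-|h'|),\qquad p_j=\frac1L\#\{h'\in B:|h'|\le\ell-1-j\}.$$

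Then $\mu_j=p_j+\nu\mu_{j+1}$, and $\mu_j=0$ for $j>J$. Let $\Lambda=\sum_h\mu_{|h|}$, summed over the currently active half-edges on the side of $u$. Let $\Psi=e^{-\Lambda}$ until a short collision occurs, and $\Psi=0$ afterwards. At the end of the exploration, $\Psi$ is the indicator of $d_{uv}>\ell$. Since $|c(m)-\nu^m/\epsilon|\le1/\epsilon$, the initial value $\Lambda_0$ satisfies

$$|\Lambda_0-\nu^\ell XX'/M|\le4\eta.\tag{14}$$

Consider a step from level $j$, and write $\mu=\mu_j$, $\mu_+=\mu_{j+1}$ and $p=p_j$. It is a short collision with probability $pL/n\ge p$. Listing the possible partners gives

$$E\,\Delta\Psi=e^{\mu-\Lambda}\Big[1-e^{-\mu}-\frac{pL}{n}-\frac1n\sum_ik_i\big(1-e^{-(k_i-1)\mu_+}\big)+\frac1n\sum_{h}\big(e^{\mu_{|h|}}-1\big)\Big].\tag{15}$$

Here $i$ runs over the undiscovered nodes, and $h$ over the other active half-edges on the side of $u$.

We first consider *inner* steps, namely those with $j<J$. For these steps $K/L\le p\le2K/L$. Let $T_*=\lceil(L/K)\ln(1/\eta)\rceil$. We abort the exploration, freezing $\Psi$, if after $t\ge0$ inner steps with no short collision

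$$S>M/4,\qquad\text{or}\qquad y<(K+\epsilon t)/4,\qquad\text{or}\qquad t=T_*.$$

Let $S_*$ be the value of $S$ when the inner steps end. By Eq. (8),

$$ES_*/M\lesssim(S_0+\sigma^2T_*)/M\lesssim S_0/M+\eta\ln(1/\eta).\tag{16}$$

By Markov's inequality, this also bounds the probability of the first cause of abortion.

For the second cause we use the Hájek–Rényi–Chow inequality [17]. It states that a martingale $m_t$ with $m_0=0$ satisfies $P(\max_t|m_t|/a_t\ge1)\le\sum_tE(\Delta m_t)^2/a_t^2$ for positive nondecreasing $a_t$. Applied to the martingale part of $y$, with Eq. (8), it bounds the probability by a constant times $\sum_t\sigma^2/(K+\epsilon t)^2\lesssim\eta$. The third cause has probability at most $e^{-KT_*/L}\le\eta$.

In Eq. (15) the first-order terms cancel, because $\mu=p+\nu\mu_+$. The remaining terms in the bracket are bounded by a constant times

$$\mu^2+\sigma^2\mu_+^2+\frac{\mu D+\mu_+R+e^\mu\Lambda}{L}.$$

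Each active half-edge contributes at least $\mu_+$ to $\Lambda$, so $\mu_+\le\Lambda/y$. Also $y\ge K/4\ge\nu/(4\eta)$. It follows that $e^{2\mu-\Lambda}\lesssim e^{-\Lambda/2}$, and this factor absorbs all powers of $\Lambda$. Using $\nu^2\le\sigma^2$, $\nu D+R\le2S$, $D/L\le S/M$ and $p^2+1/L\lesssim p\eta$, we obtain

$$|E\,\Delta\Psi|\lesssim\frac{\sigma^2}{(K+\epsilon t)^2}+\frac{S_t}{L(K+\epsilon t)}+p\Big(\eta+\frac{S_t}{M}\Big).\tag{17}$$

We sum Eq. (17) over the inner steps and take expectations. The first term gives $O(\eta)$. For the second term we use $ES_t\lesssim S_0+\sigma^2t$, which gives at most a constant times

$$\frac{S_0}{M}\Big[1+\ln\Big(1+\frac{\epsilon T_*}{K}\Big)\Big]+\frac{\sigma^2T_*}{M}\lesssim\Big(\frac{S_0}{M}+\eta\Big)\ln\frac1\eta .$$

The third term gives at most $\eta+ES_*/M$, because each step ends the exploration with probability at least $p$.

Finally, consider the steps from level $J$, for which $\mu=p$ and $\mu_+=0$. Let $D_*\le LS_*/M\le L/4$ be the value of $D$ when they begin. At most $D_*$ half-edges have level $J$, and $L-n\le2D_*$ throughout these steps. Eq. (15) gives $|E\,\Delta\Psi|\lesssim p\,(p+D_*/L)$. The expected sum of $p$ over these steps is at most 1, so their total contribution is $O(\eta+ES_*/M)$.

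Collecting these bounds and using Eqs. (14) and (16), we find

$$\big|P(d_{uv}>\ell\mid\text{state})-e^{-\nu^\ell XX'/M}\big|\lesssim(\eta+S_0/M)\ln(1/\eta).\tag{18}$$

### D. Combining the estimates

Run a stage from $u$, for which $Q_0\le6K^2$. It ends with $Q\le2\beta M$ and $y\le2K$. Unless it is extinct or ends in a collision, run a stage from $v$.

If either stage is extinct, then $d_{uv}=\infty$. By Eqs. (5) and (10), the first stage ends in a collision with probability $\lesssim g_uk_vK/M\lesssim\eta g_ug_v$. Together with Eq. (12), this shows that outside an event of probability $O(\eta g_ug_v)$, either some stage is extinct or both are complete. Denote the latter event by $\mathcal G$. Eq. (12) also gives

$$P(\mathcal G)\lesssim g_ug_v,\qquad E[S_0;\mathcal G]\lesssim K^2g_ug_v.\tag{19}$$

Attach an independent copy $W_h$ of $W$ to each half-edge. Let $\hat X=\sum_h\nu^{-|h|}W_h$, summed over the active half-edges of the side of $u$ at the end of its stage. Define $\hat X'$ in the same way for $v$. With $\theta=\nu^\ell/M$, put

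$$H=1-e^{-\theta\hat X\hat X'},$$

and put $H=0$ if the second stage is not run. Then $H=0$ whenever a stage is extinct.

We first compare $EH$ with $P(d_{uv}\le\ell)$. Condition on a state in $\mathcal G$. The set $A$ has at least $K$ elements, on two consecutive levels. Therefore $\operatorname{Var}(\hat X/X)\le(\nu/K)\operatorname{Var}W\le\eta$, and the same holds for $\hat X'/X'$.

For $a,z\ge0$ we have $|e^{-az}-e^{-a}+ae^{-a}(z-1)|\lesssim(z-1)^2$. This follows from Taylor's theorem for $z\ge1/2$, and is immediate for $z<1/2$. Taking $z=\hat X\hat X'/(XX')$, we see that the conditional mean of $H$ is $1-e^{-\theta XX'}+O(\eta)$. Eqs. (18) and (19) now yield

$$|P(d_{uv}\le\ell)-EH|\lesssim g_ug_v\,\eta\ln(1/\eta).\tag{20}$$

To evaluate $EH$, condition on the first stage and on $\hat X$. Apply Eq. (13) to the second stage with $x_j=\phi(\theta\hat X\nu^{-j})$, which is admissible by Eq. (3). This replaces $\hat X'$ by $W_v$. By Eq. (12), the average error is $O(\eta g_ug_v)$. Restoring the event of a collision in the first stage costs the same amount.

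Next condition on $W_v$, and apply Eq. (13) to the first stage with $x_j=\phi(\theta W_v\nu^{-j})$. This replaces $\hat X$ by $W_u$. The error is $O(\eta g_u)$ if $W_v>0$, and zero otherwise. Hence

$$EH=E\big[1-e^{-\theta W_uW_v}\big]+O(\eta g_ug_v).$$

Together with Eq. (20), this proves Eq. (7). ∎

### E. Simple networks

Suppose that $\eta\to0$ while $\nu$ remains bounded. We show that Eq. (7) then holds for uniformly random simple networks with the given degrees, with the error $o(g_ug_v)$.

We use the following result [18]. If $L\to\infty$, $\nu=O(1)$ and $\max_ik_i=o(\sqrt L)$, then the network is simple with probability $e^{-\nu/2-\nu^2/4}+o(1)$. It applies because $K^2=\eta\epsilon L$, and it shows that this probability is bounded away from zero.

Let $\mathcal C\subset\mathcal G$ be the event that the exploration of Sec. III C ends in a short collision. It differs from $\{d_{uv}\le\ell\}$ by an event of probability $o(g_ug_v)$. It therefore suffices to show that $P(\mathcal C\cap\text{simple})=P(\mathcal C)P(\text{simple})+o(g_ug_v)$.

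For bounded $\nu$, the degree of the partner in any step has bounded conditional mean. The expected number of steps in Sec. III C, including those from level $J$, is thus $O(K+T_*)=O(T_*)$. With Eq. (19), the final value of $R$ satisfies

$$E[R;\mathcal G]=O\big(g_ug_vK^2\ln(1/\eta)\big)=o(g_ug_vL).$$

Let $Y=\sum k_ik_j$, summed over the exposed edges $ij$. The degrees of the nodes from which steps are taken, counted once per step, add up to at most $R$. Hence $Y$ obeys the same bound. To obtain the factor $g_ug_v$, one applies this to each stage separately, using Eq. (12) and $k_w^2\le2K^2g_w$.

A step from $i$ creates a loop or repeats an edge with probability at most $(k_i+\sum_jk_j)/n$, where $j$ runs over the exposed neighbors of $i$. These probabilities add up to $O((R+Y)/L)$, and are bounded stage by stage in the same way. Thus, apart from an event of probability $o(g_ug_v)$, on $\mathcal C$ the exposed part is simple and $R+Y=o(L)$.

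Given such a state, the remaining pairing repeats an exposed edge with probability $O(Y/L)=o(1)$. It is itself a configuration model, with mean excess degree $\nu+o(1)$. By Ref. [18] it is simple with probability $P(\text{simple})+o(1)$, which completes the argument.

## IV. Properties of the DSPL

### A. Random pairs of nodes

Let $d$ be the distance between two distinct nodes chosen uniformly, and let $g=1-G_0(q)$. Let $V$ and $V'$ be independent, each distributed as $W_u$ for a random node $u$, conditioned to be positive. Their Laplace transform is

$$\Phi(s)=\frac{G_0(\phi(s))-G_0(q)}{g}.$$

We sum Eq. (7) over all pairs. By Eqs. (4) and (5), $Ng\ge L/(2K)\ge1/(2\eta^2)$, so the terms with $u=v$ have relative weight $O(\eta^2)$. Letting $\ell\to\infty$ gives $P(d<\infty)=g^2[1+O(\eta\ln(1/\eta))]$. Therefore, uniformly in $\ell$,

$$P(d>\ell\mid d<\infty)=E\exp\left(-\frac{\nu^\ell VV'}{N(\langle k^2\rangle-2\langle k\rangle)}\right)+O\Big(\eta\ln\frac1\eta\Big).\tag{21}$$

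The main term equals $E\,\Phi(\nu^\ell V'/M)$. By Eq. (3), it is generated by iterating $G_1$ and then applying $G_0$, as in Ref. [3]. Here, however, the starting point of the iteration is random, since it carries the fluctuations of the neighborhood of the second node.

The main term is also the tail distribution of

$$\ell_*=\max\left\{0,\left\lceil\frac{\ln(M\mathcal E/VV')}{\ln\nu}\right\rceil\right\},\tag{22}$$

where $\mathcal E$ is an independent exponential variable with mean 1.

### B. Moments

Assume that, for some fixed integer $\kappa\ge1$,

$$\sum_ik_i\min(k_i-2,\kappa)\ge L/\kappa.\tag{23}$$

This condition keeps the network away from the threshold, but allows the variance of the degrees to diverge. We show that for every integer $r\ge1$,

$$E[d^r\mid d<\infty]=E\,\ell_*^r+O\big(\eta\,(\ln L)^{r+1}\big),\tag{24}$$

with constants depending only on $\kappa$ and $r$. Eq. (4) implies $\eta^3\ge1/L$. By Eq. (21) and the tail-sum formula, it is enough to show that distances above $C\ln L$ contribute $O(1/L)$ to both sides, for large $C$.

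We begin with $\ell_*$. Eq. (23) implies that

$$1-G_1(1-\lambda)\ge\Big(1+\frac1{2\kappa}\Big)\lambda\qquad\text{for }\lambda\le\lambda_*=\frac{1}{\kappa(\kappa+1)^2}.$$

In particular $g\ge1-q\ge\lambda_*$. By convexity, $G_1$ also contracts $x-q$ by the factor $1-\lambda_*/(2\kappa)$ on $[q,1-\lambda_*]$. Since $1-\phi(1)\ge1/(2EW^2)\ge1/L$, Eq. (3) gives $\phi(\nu^j)-q\le L^{C_1}e^{-c_1j}$ for constants $C_1,c_1>0$. Now use

$$P(\ell_*>\ell)\le e^{-\nu^\ell z^2/M}+2P(V<z),\qquad P(V<z)\le e\,\Phi(1/z),$$

with $z=\nu^{-\lfloor\ell/3\rfloor}$. This gives $P(\ell_*>\ell)\le L^{C_2}e^{-c_2\ell}$, which suffices.

For $d$, explore from $u$ alone, until its component is exhausted or $D>L/[2\kappa(\kappa+2)]$. The truncated increments $\min(\Delta y,\kappa)$ are bounded, and by Eq. (23) they have conditional mean at least $1/(2\kappa)$. By Azuma's inequality, with probability $1-L^{-r-2}$ we have $y_t\ge t/(4\kappa)$ at all times $t\ge C_3\ln L$ up to the stopping time.

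A level that begins at time $t$ lasts at least $y_t/2$ steps. Hence only $O(\ln L)$ levels are explored. If the component is not exhausted, then $D=2t+y$ shows that $y$ is of order $L$ at the end. If $v$ is still undiscovered, each step from $v$ is then a collision with probability bounded below. Within $O(\ln L)$ steps, with probability $1-L^{-r-2}$, either a collision occurs or the component of $v$ is exhausted. Thus $P(C\ln L<d<\infty)\le2L^{-r-2}$. Since finite distances are at most $L$, Eq. (24) follows.

Eq. (5) gives $EV\le2K$, so the maximum with zero in Eq. (22) changes the mean by $O(\eta)$. Consequently

$$E\,\ell_*=\frac{\ln M-\gamma_E-2E\ln V}{\ln\nu}+\vartheta,\qquad0\le\vartheta\le1+O(\eta),\tag{25}$$

where $\gamma_E$ is Euler's constant.

### C. The DSPL near the percolation threshold

Consider a sequence of networks with $\epsilon\to0$ and $\eta\to0$. Define $\chi(\lambda)=G_1(1-\lambda)-1+\nu\lambda$. Suppose that for some $\alpha\in(0,1]$,

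$$\chi(\lambda)\le C\lambda^{1+\alpha}\ \text{ on }[0,1],\qquad \chi(\lambda)\sim a\lambda^{1+\alpha}\ \text{ for }\lambda\asymp\epsilon^{1/\alpha},\tag{26}$$

where $a$ is bounded away from zero and infinity. The survival probability $\rho=1-q$ solves $\chi(\rho)=\epsilon\rho$. Since $\chi(\lambda)/\lambda$ is increasing, $\rho\sim(\epsilon/a)^{1/\alpha}$. The increasing functions $\Xi(z)=\chi(\rho z)/(\epsilon\rho z)$ converge to $z^\alpha$ uniformly on $[0,1]$, and are bounded by a constant times $z^\alpha$.

Let $f(s)=[1-\phi(\rho s)]/\rho$. Eq. (3) becomes $f(\nu s)=f(s)[\nu-\epsilon\,\Xi(f(s))]$. Since $f'(0)=1$, iteration gives

$$\ln\frac{f(s)}{s}=\sum_{j\ge1}\ln\Big[1-\frac\epsilon\nu\,\Xi\big(f(s\nu^{-j})\big)\Big].$$

The functions $f$ are 1-Lipschitz and satisfy $f(s)\le\min(s,1)$. By dominated convergence, every subsequential limit obeys

$$\ln\frac{f(s)}{s}=-\int_0^sf(t)^\alpha\,\frac{dt}{t}.$$

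The unique solution is $f(s)=s(1+s^\alpha)^{-1/\alpha}$. Moreover, $G_0'=\langle k\rangle G_1$ implies $1-G_0(1-\lambda)\sim\langle k\rangle\lambda$ for $\lambda\le\rho$. Therefore $\rho V$ converges in distribution to the variable $V_\alpha$ with

$$Ee^{-sV_\alpha}=1-(1+s^{-\alpha})^{-1/\alpha}.$$

This is the law that appears in Slack's theorem on critical branching processes [19]. Inserting it into Eq. (21), we obtain, conditionally on $d<\infty$,

$$d\ln\nu-\ln(\rho^2M)\ \longrightarrow\ \ln\mathcal E-\ln V_\alpha-\ln V'_\alpha\tag{27}$$

in distribution, with independent terms on the right. By Sec. III E, this holds for simple networks as well.

For $0<z<1$ we have $EV_\alpha^z=\frac{z}{\Gamma(1-z)}\int_0^\infty s^{-z-1}f(s)\,ds$. This is a beta integral, which gives

$$EV_\alpha^z=\frac{\Gamma((1-z)/\alpha)\,\Gamma(1+z/\alpha)}{\Gamma(1-z)\,\Gamma(1/\alpha)}.$$

Differentiating at $z=0$, we find that the limit law in Eq. (27) has

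$$\text{mean}=\gamma_E+\frac2\alpha\big[\gamma_E+\psi(1/\alpha)\big],\qquad\text{variance}=\frac2{\alpha^2}\Big[\psi'(1/\alpha)+\frac{\pi^2}6\Big]-\frac{\pi^2}6,\tag{28}$$

where $\psi$ is the digamma function.

## V. Analysis of network models

### A. Regular networks

If all degrees equal $c\ge3$, then $V=c$ and $\eta=N^{-1/3}c/(c-2)$. Eq. (21) becomes

$$P(d>\ell\mid d<\infty)=\exp\left[-\frac{c(c-1)^\ell}{N(c-2)}\right]+O(N^{-1/3}\ln N).$$

The main term is the known one [3,6,7]. The error bound is uniform in $c$ and $\ell$.

### B. Networks with finite moments

Since $K^3\le k_{\max}\sum_ik_i^2$, we have $\eta\to0$ whenever $\epsilon$ is bounded below and $k_{\max}^2=o(\sum_ik_i^2)$. This includes the setting of Ref. [7], for which Eq. (21) provides a rate of convergence.

Now let $\epsilon\to0$. Assume that $k^3$ is uniformly integrable, and that the fraction of nodes of degree at least three is bounded below. Then $\eta\asymp1/(\epsilon N^{1/3})$, and Eq. (26) holds with $\alpha=1$ and $a=G_1''(1)/2$. The variable $V_1$ is exponential. Thus, whenever $\epsilon^3N\to\infty$,

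$$P(d>\ell\mid d<\infty)=x\,e^{x}E_1(x)+o(1),\qquad x=\frac{4\epsilon^3L}{G_1''(1)^2\,\nu^{\ell}},\tag{29}$$

where $E_1$ is the exponential integral. The limit law has mean $\gamma_E$ and variance $\pi^2/2$. It coincides with the law found by Janson for the complete graph with random edge lengths [20].

### C. Networks with power-law degree distributions

Let $N_{>x}$ be the number of nodes of degree larger than $x$.

We first consider $3<\gamma<4$ near the threshold. Assume that $N_{>x}\le CNx^{1-\gamma}$ for all $x\ge1$, and that $N_{>x}$ is asymptotic to a positive constant times $Nx^{1-\gamma}$ for $1\ll x\ll N^{1/(\gamma-1)}$. Then $K^3=O(N^{3/(\gamma-1)})$, so $\eta\to0$ throughout the range

$$N^{-(\gamma-3)/(\gamma-1)}\ll\epsilon\ll1.$$

In this range $\epsilon^{1/(\gamma-3)}\gg N^{-1/(\gamma-1)}$. We use the identity

$$\chi(\lambda)=\lambda\sum_{m\ge0}P(Z_1>m)\,[1-(1-\lambda)^m].$$

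Here $P(Z_1>m)=O(m^{2-\gamma})$, and it is asymptotically proportional to $m^{2-\gamma}$ for $1\ll m\ll N^{1/(\gamma-1)}$. Dominated convergence then gives Eq. (26) with $\alpha=\gamma-3$. By Eq. (27),

$$d\simeq\frac1\epsilon\ln\big(N\epsilon^{(\gamma-1)/(\gamma-3)}\big),$$

with fluctuations of order $1/\epsilon$. Both the typical distance and the shape of the DSPL thus depend on $\gamma$.

Next let $2<\gamma\le3$, with $N_{>x}\asymp Nx^{1-\gamma}$ for $1\le x\le k_{\max}/2$. For $\gamma=3$ and the natural cutoff $k_{\max}\asymp\sqrt N$ we have $\eta\asymp1/\ln N$. Eq. (21) therefore covers this borderline case, which lies outside Refs. [7–9].

For $2<\gamma<3$ we have

$$\nu\asymp k_{\max}^{3-\gamma},\qquad\eta\asymp(k_{\max}^{\gamma-1}/N)^{1/3}.$$

Thus Eq. (21) applies whenever $k_{\max}\to\infty$ and $k_{\max}\ll N^{1/(\gamma-1)}$. Now take $k_{\max}\asymp N^\zeta$ with $0<\zeta<1/(\gamma-1)$. Condition (23) holds, so Eq. (24) determines the mean and the variance of the distance up to a negative power of $N$.

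To find the scaling of the mean, let $\lambda_j=1-\phi(\nu^j)$, so that $\lambda_{j+1}=1-G_1(1-\lambda_j)$. We have $1-G_1(1-\lambda)=O(\lambda^{\gamma-2})$, with a matching lower bound for $\lambda\ge1/k_{\max}$. The bound $\lambda_{-1}\le1/\nu$ gives $\lambda_0=O(\nu^{2-\gamma})$. On the other hand, $\lambda_0\ge1/(2EW^2)$, and $EW^2=O(k_{\max}^{\gamma-2})$. Hence $\ln(1/\lambda_0)\asymp\ln N$, and for $j\ge0$,

$$\ln(1/\lambda_j)=(\gamma-2)^j\ln(1/\lambda_0)+O(1).$$

Let $j_*=\lfloor\ln\ln N/|\ln(\gamma-2)|\rfloor$. Since also $\lambda_j\le\nu^j$ for $j<0$, we have $\sum_{j<j_*}\lambda_j=O(1)$. Moreover, $\lambda_{j_*}$ is bounded below. By the contraction of Sec. IV B, $\sum_{j\ge j_*}(1-q-\lambda_j)=O(1)$.

The variable $U=\ln(\mathcal E/V)/\ln\nu$ satisfies $P(U>j)=\Phi(\nu^j)$. Thus $P(U\le j)=O(\lambda_j)$ and $P(U>j)=O(1-q-\lambda_j)$, which gives $EU=j_*+O(1)$. Since $\ln M/\ln\nu=O(1)$, Eqs. (24) and (25) yield

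$$E[d\mid d<\infty]=\frac{2\ln\ln N}{|\ln(\gamma-2)|}+O(1).\tag{30}$$

The doubly logarithmic scaling was predicted by Cohen and Havlin [21], and proved for typical distances in Refs. [8,9]. Eq. (30) establishes it for the mean, which answers the question raised in Ref. [3] for these cutoffs.

## VI. Summary and discussion

We have shown that the DSPL of the configuration model is given by Eq. (21), with an error controlled by the single parameter $\eta$. This replaces the approximate recursion of Ref. [3] by an expression with a proven error bound. It also extends the limit law of Ref. [7] to degree sequences with diverging moments and to the barely supercritical regime. In that regime the DSPL takes the explicit form of Eq. (27), whose shape depends on $\gamma$ for $3<\gamma<4$.

Some limitations remain. The theorem does not apply inside the critical window. It also excludes networks in which a few hubs carry a finite fraction of $\sum_ik_i^2$, as happens for $\gamma<3$ at the natural cutoff treated in Ref. [8]. The rate $\eta\ln(1/\eta)$ is not claimed to be optimal. Near the threshold we have proved convergence in distribution, so Eq. (28) describes the moments of the limit law. The extension to simple networks requires bounded $\nu$ and carries no rate.
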